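# On the Calogero-Moser Model and its First-Order Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The poles of the Burgers-Hopf equation obey a first-order system which implies the Calogero-Moser equations. We prove a converse: up to time reversal and a Galilean drift, it is the only such system that is holomorphic apart from simple poles at collisions. The result extends to finite reflection groups. We also show that the truncated KP hierarchies are the only conserved members of a natural class of higher-order constraints.

## 1. Introduction. Calogero-Moser Model

Our aim is to show that the known embedding of the Burgers-Hopf hierarchy into the Calogero-Moser model is essentially unique, and to obtain a similar statement for all truncated KP hierarchies.

Consider $N\ge2$ particles with complex positions, and write $q_{ij}=q_i-q_j$. A rescaling of time brings the model with any nonzero coupling to the form
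$$\ddot q_i=-8\sum_{j\ne i}q_{ij}^{-3}.\tag{1}$$
If $\phi=\prod_i(x-q_i)$ solves $\phi_t=\phi_{xx}$, then $\partial_x\ln\phi$ solves the Burgers-Hopf equation and
$$\dot q_i=-2\sum_{j\ne i}q_{ij}^{-1}.\tag{2}$$
The Choodnovskys [2] found that (2) implies (1). Aratyn, Nissimov and Pacheva [1] viewed (2) as a system of constraints. They observed that these are first class and force all the Hamiltonians to vanish.

The surrounding geometry is now well understood. Shiota [3] identified the Calogero-Moser hierarchy with the dynamics of zeros of KP $\tau$-functions, and Wilson [4] extended this through collisions. The level sets of the Hamiltonians are described by Schubert cells and Gaudin models [4, 5, 6]. Kulkarni and Polychronakos [7] determined first-order systems of Calogero type within the ansatz of a one- and two-body prepotential. Analogues of (2) for root systems are studied in [8]. These works start from a level set or from an ansatz. We know of no earlier classification in the following generality.

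*First-order reduction:* a vector field $v$ on $\mathbb C^N$ is a first-order reduction of (1) if $v\prod_{i<j}q_{ij}$ is entire and every solution of $\dot q=v(q)$ solves (1). We do not assume that $v$ is symmetric, algebraic, of restricted growth, or a gradient.

Free particles have many entire reductions, such as $(f(q_2,\dots,q_N),0,\dots,0)$. The polynomial ones are the quasi-translations of Gordan and Noether [9]. The interaction removes almost all of this freedom. We prove that the first-order reductions of (1) are exactly
$$\phi_t=\pm\phi_{xx}-c\,\phi_x,$$
where the drift $c$ is an entire function of the higher Burgers-Hopf times (Theorem 2). It is constant when the constraints are first class. The proof counts collisions in complex time, and it works for reflection groups (Theorem 1). Constraints of order $m\ge2$ are treated in Theorem 3.

## 2. Reflection Groups and the Lax Pair

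Let $W$ be a finite real reflection group acting on $V=\mathbb C^n$, with invariant bilinear form $(\,,)$. Its root system $R$ is irreducible, has $r$ positive roots, and is normalized by $(\alpha,\alpha)=2$. The roots need not span $V$, and $V_0$ denotes the fixed subspace of $W$. Put
$$\Delta=\prod_{\alpha>0}(\alpha,q),\qquad \delta=\Delta^2 .$$
The basic invariants $I=(I_1,\dots,I_n)$ identify $V/W$ with $\mathbb C^n$. Invariant entire functions of $q$ are entire functions of $I$. We use [10] for standard facts on reflection groups.

For a $W$-invariant function $k:R\to\mathbb C\setminus\{0\}$, define
$$b_k(q)=\sum_{\alpha>0}\frac{k_\alpha\,\alpha}{(\alpha,q)} .$$
For two such functions we have the familiar identity
$$(b_k,b_l)=2\sum_{\alpha>0}\frac{k_\alpha l_\alpha}{(\alpha,q)^2}.\tag{3}$$
Indeed, $\Delta$ times the difference of the two sides is an anti-invariant polynomial of degree less than $r$, hence zero.

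The Calogero-Moser equations are
$$\ddot q=\tfrac12\nabla(b_k,b_k)=-2\sum_{\alpha>0}\frac{k_\alpha^2\,\alpha}{(\alpha,q)^3}.\tag{4}$$
We define first-order reductions as before, with $\Delta v$ entire. Since $b_k$ is locally a gradient, it is one. For $W=S_N$ and $k=-2$ we recover (1) and (2).

We use the universal Lax pair [11], in the form given by classical Dunkl operators [12, §2]. For $\xi\in V$, the following matrices act on functions $f$ on $W$:
$$(X_\xi f)(w)=(\xi,wq)f(w),$$
$$(Y_\xi f)(w)=(\xi,w\dot q)f(w)-\sum_{\alpha>0}\frac{k_\alpha(\alpha,\xi)}{(\alpha,wq)}f(s_\alpha w),$$
$$(Mf)(w)=\sum_{\alpha>0}k_\alpha\frac{f(s_\alpha w)-f(w)}{(\alpha,wq)^2}.$$
Along solutions of (4) one has $\dot Y_\xi=[Y_\xi,M]$ [11, 12]. Direct computation gives $\dot X_\xi=[X_\xi,M]+Y_\xi$. With $e$ the vector of ones, we also have $Me=0$ and $e^TM=0$.

Let $\dot g=gM$ with $g=1$ at the initial time. Then $ge=g^Te=e$, and
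$$gX_\xi g^{-1}=A_\xi+tB_\xi,\qquad gY_\xi g^{-1}=B_\xi\tag{5}$$
with constant matrices $A_\xi,B_\xi$. The matrices $A_\xi+tB_\xi$ commute for each $t$, so we may substitute them into polynomials on $V$. For an invariant polynomial $F$,
$$F(q(t))=|W|^{-1}\operatorname{tr}F(A+tB)\tag{6}$$
is a polynomial in $t$. The solution therefore continues along every path avoiding the zeros of the polynomial $\delta(t)=\delta(q(t))$. These zeros are the collision times.

We next factor $\delta(t)$. Choose a homogeneous basis $f_1,\dots,f_{|W|}$ of $\mathbb C[V]$ over the invariants. Its degrees add up to $\mu=r|W|/2$, and
$$\det\big(f_j(wq)\big)=C\Delta^{|W|/2},\qquad C\neq0 .$$
To see this, note that the rows agree in pairs on each mirror, that the degrees match, and that the $f_j$ span the functions on a regular orbit. Define
$$D_-(t)=\det\big(f_j(A+tB)\,e\big)_j,\qquad D_+(t)=\det\big(f_j(A+tB)^Te\big)_j .$$
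Both are polynomials of degree at most $\mu$. By (5), $D_\mp=C(\det g)^{\pm1}\Delta^{|W|/2}$, so
$$D_+D_-=C^2\,\delta^{|W|/2}.\tag{7}$$
Let $b_1$ denote $b_l$ for $l\equiv1$. By (3), $\operatorname{tr}M=-\frac{|W|}2(b_1,b_k)$. Since $\nabla\ln\Delta=b_1$, we obtain
$$\frac{\dot D_-}{D_-}=\frac{|W|}2\,\big(b_1,\ \dot q-b_k\big).\tag{8}$$

## 3. Collisions

*Simple collisions.* Let $v$ be a first-order reduction, so that $(v\cdot\nabla)v$ equals the right side of (4). Near a point lying on exactly one mirror, put $y=(\alpha,q)$ and let $\nu$ be the restriction of $yv$ to the mirror. The terms of order $y^{-3}$ give $(\alpha,\nu)\nu=2k_\alpha^2\alpha$. Hence $\nu=k'_\alpha\alpha$, where $k'_\alpha=\pm k_\alpha$ is constant along the mirror.

The holomorphic field $yv$ is therefore transversal to the mirror. Its integral curves $q(\sigma)$ starting on the mirror fill a neighbourhood of our point. On such a curve the physical time satisfies $dt=y\,d\sigma$, so $t=k'_\alpha\sigma^2+O(\sigma^3)$. Change the parameter so that $t=\sigma^2$.

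By (6), $I(q(\sigma))$ is even in $\sigma$. Thus $q(-\sigma)$ is a nearby point of the orbit of $q(\sigma)$. It differs from $q(\sigma)$, since $y$ has a simple zero at $\sigma=0$. Hence $q(-\sigma)=s_\alpha q(\sigma)$.

Differentiating in $t$ gives $v(s_\alpha q)=s_\alpha v(q)$ on an open set, and so everywhere. It follows that $k'$ is invariant. Finally, $\Delta(v-b_{k'})$ is entire and vanishes on all mirrors. We have proved:

**Lemma 1.** *Every first-order reduction has the form $v=b_{k'}+u$, where $k'$ is invariant, $k'_\alpha=\pm k_\alpha$, and $u$ is entire and $W$-equivariant.*

*Multiple collisions.* Let $W'$ be the stabilizer of a point $\kappa\in V$. It is generated by the reflections in the roots orthogonal to $\kappa$. Let $r_\kappa$ be the number of such positive roots. Define $b'$ and $\delta'$ like $b_k$ and $\delta$, using only these roots. Let $J_j$ be basic invariants of $W'$, of degrees $d_j$, evaluated at $q-\kappa$. They are local coordinates on $V/W$ near the image of $\kappa$.

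The equation $dq/ds=b'$ induces the system $dJ_j/ds=(b',\nabla J_j)$. Its right sides are invariant polynomials of degree $d_j-2$, so it can be solved recursively. The solution starting from $J=0$ is $J_j=c_j(k)s^{d_j/2}$, with $c_j=0$ for odd $d_j$. Along it,
$$\delta'=Q_{W'}(k)\,s^{r_\kappa},$$
where $Q_{W'}$ is a homogeneous polynomial in $k$.

For positive $k$ this solution is the self-similar one, $q=\kappa+\sqrt s\,z$ (compare [8]). Here $z$ maximizes $2\sum k_\alpha\ln(\alpha,z)-\frac12(z,z)$ in a real chamber of $W'$, the sum running over the positive roots of $W'$. The point $z$ lies on no mirror of $W'$, so $Q_{W'}(k)>0$.

We call $k$ *admissible* if $Q_{W'}(k')\ne0$ for every stabilizer $W'$ and every invariant $k'$ with $k'_\alpha=\pm k_\alpha$. By homogeneity, every $k$ is admissible when $R$ is a single orbit. This covers $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $H_3$, $H_4$ and the odd dihedral groups. When $R$ has two orbits, only finitely many ratios of the two couplings are excluded.

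Now let $k$ be admissible, and consider
$$\frac{dq}{ds}=b_k(q)+\rho(q,s),\tag{9}$$
where $\rho$ is equivariant, entire in $q$, and holomorphic near $s=0$. This induces a holomorphic equation on $V/W$. Near $\kappa$, the field $b_k-b'+\rho$ is holomorphic and $W'$-equivariant. It therefore adds to $dJ_j/ds$ only terms of weight at least $d_j-1$, where $J_i$ has weight $d_i$.

Take the solution with $J(0)=0$ and put $J^\varepsilon_j(s)=\varepsilon^{-d_j}J_j(\varepsilon^2s)$. These functions satisfy the system induced by $b'$, up to a holomorphic perturbation of size $O(\varepsilon)$. Continuous dependence on $\varepsilon$ gives $J_j^\varepsilon(1)\to c_j(k)$. Consequently
$$q-\kappa=O(|s|^{1/2}),\qquad \delta'=Q_{W'}(k)\,s^{r_\kappa}(1+o(1)).$$
Each factor $(\alpha,q)$ of $\delta'$ thus has exact order $|s|^{1/2}$. The other factors of $\delta$ do not vanish at $\kappa$. This gives:

**Lemma 2.** *Let $k$ be admissible. Along the solution of (9) on $V/W$ that starts at $I(\kappa)$, the function $\delta$ vanishes at $s=0$ to order exactly $r_\kappa$. Moreover, $s\,b_k(q(s))\to0$ as $s\to0$.*

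## 4. Uniqueness of the Burgers-Hopf Reduction

Let $k$ be admissible and let $v$ be a first-order reduction. Changing signs in $k$ does not affect (4). By Lemma 1 we may therefore write $v=b+u$ with $b=b_k$.

*No solution has more than $r$ collisions.* By equivariance, $(\alpha,u)$ vanishes on the mirror of $\alpha$. Hence $(b_1,u)$ is an entire invariant function. By (6) and (8), the logarithmic derivative of $D_-$ along any solution of $\dot q=v$ is entire in $t$. So the polynomial $D_-$ is a nonzero constant.

Now (7) and $\deg D_+\le\mu$ show that
$$\deg\delta(t)\le r.\tag{10}$$
Equality holds only if the coefficient of $t^\mu$ in $D_+$ is nonzero, that is, only if
$$\det\big(f_j(B)^Te\big)_j\ne0.\tag{11}$$

*An open set of solutions has $r$ collisions.* The field $v$ induces a holomorphic field on $V/W$. Apply Lemma 2 with $\kappa=0$ and $\rho=u$. Along the integral curve through $I=0$, the function $\delta$ has a zero of order $r$ at $t=0$.

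By Rouché's theorem, $\delta$ has $r$ zeros near $t=0$ on every nearby integral curve. So equality in (10), and with it (11), holds for all solutions starting at regular points close to the origin. Fix such a solution.

*The solution at infinite time.* We use the conformal inversion $s=1/t$, $\tilde q=sq$. By (6), the invariants of $\tilde q$ are polynomials in $s$. Choose $\kappa$ so that $I(\kappa)$ is their value at $s=0$.

By (11), the vectors $f_j(B+sA)^Te$ form a basis for small $s$. Hence
$$A_\xi^Te=\sum_j \gamma_j(\xi,s)\,f_j(B+sA)^Te,\tag{12}$$
with $\gamma_j$ linear in $\xi$ and holomorphic near $s=0$. From (5),
$$A_\xi=g(X_\xi-tY_\xi)g^{-1},\qquad B_\xi+sA_\xi=g(sX_\xi)g^{-1}.$$
Transposition reverses the sign of $k$ in $Y_\xi$, so $(Y_\xi^Te)(w)=(\xi,w(\dot q+b(q)))$. Using $g^Te=e$, the $w$-component of (12) becomes
$$w\big(q-t\dot q-t\,b(q)\big)=\rho_0(w\tilde q,s),$$
where the field $\rho_0$ is defined by $(\xi,\rho_0(x,s))=\sum_j\gamma_j(\xi,s)f_j(x)$.

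Average over $W$, putting $\rho(x,s)=|W|^{-1}\sum_w w^{-1}\rho_0(wx,s)$. Since $q-t\dot q=d\tilde q/ds$ and $t\,b(q)=b(\tilde q)$, we arrive at
$$\frac{d\tilde q}{ds}=b(\tilde q)+\rho(\tilde q,s).$$
This is again an equation of type (9).

The function $\delta(\tilde q(s))=s^{2r}\delta(q(1/s))$ vanishes to order exactly $r$ at $s=0$. Lemma 2 then gives $r_\kappa=r$, which means $\kappa\in V_0$. It also gives
$$u(q(t))=\dot q-b(q)=\tilde q-2s\,b(\tilde q)-s\,\rho(\tilde q,s)\longrightarrow\kappa\qquad(t\to\infty).$$
As $W$ fixes $\kappa$, each $I_j(u(q)-\kappa)$ is an entire invariant function of $q$. Along our solution it is entire in $t$ and tends to zero at infinity. By Liouville's theorem it vanishes, so $u=\kappa$ along the solution.

Thus $u$ takes values in $V_0$ and satisfies $(v\cdot\nabla)u=0$ on an open set, hence everywhere. Conversely, these two properties give $(v\cdot\nabla)v=(b\cdot\nabla)b$, because $b$ is invariant under translations along $V_0$. We have proved:

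**Theorem 1.** *For admissible $k$, the first-order reductions of (4) are exactly the fields $v=b_{k'}+u$ such that:*

- *$k'$ is invariant and $k'_\alpha=\pm k_\alpha$;*
- *$u:V\to V_0$ is entire and invariant, and $(v\cdot\nabla)u=0$.*

*If the roots span $V$, there are exactly two reductions when $R$ is one orbit, and exactly four when it has two orbits.*

We return to $W=S_N$ acting on $\mathbb C^N$, where $u=c\,(1,\dots,1)$. The Burgers-Hopf times $\theta_1,\dots,\theta_N$, defined by
$$\phi=\exp\Big(\sum_{n=1}^N\theta_n\partial_x^n\Big)x^N,$$
are global polynomial coordinates on monic polynomials. In these coordinates $v=\pm\partial_{\theta_2}-c\,\partial_{\theta_1}$.

Fix $\theta_3,\dots,\theta_N$. Then $c$ is constant along the line of direction $(-c,\pm1)$ through each point of the $(\theta_1,\theta_2)$-plane. Two such lines with different values of $c$ would intersect. So $c$ is independent of $\theta_1$ and $\theta_2$.

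The constraints $\dot q_i-v_i=0$ are first class exactly when $\partial_iv_j=\partial_jv_i$. This forces $c$ to be a function of $\sum q_i=-N\theta_1$ alone, hence constant. Our main result follows.

**Theorem 2.** *The first-order reductions of (1) are exactly*
$$\dot q_i=\mp2\sum_{j\ne i}q_{ij}^{-1}+c(\theta_3,\dots,\theta_N),\qquad\text{that is,}\qquad\phi_t=\pm\phi_{xx}-c\,\phi_x,$$
*with $c$ an arbitrary entire function. The constraints are first class if and only if $c$ is constant. In that case they are the Burgers-Hopf system (2), up to time reversal and a Galilean boost.*

**Remark.** In the first class case, $v$ may be allowed poles of any order at collisions. Suppose that a curl-free $v$ has a pole of order $j\ge2$ on a mirror. Its tangential components then have poles of lower order. So $(v\cdot\nabla)v$ has a pole of order $2j+1>3$, contrary to (4).

In general, neither restriction on the poles can simply be dropped. For $N=2$, put $y=q_1-q_2$ and $\sigma=q_1+q_2$. The system
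$$\dot y=\frac{4\sigma}{y},\qquad \dot\sigma=\frac{4(\sigma^2-1)}{y^2}$$
has a double pole and implies $\ddot y=-16/y^3$, $\ddot\sigma=0$, which is (1). For every $N$, the gradient field
$$v_i=-2\sum_{j\ne i}q_{ij}^{-1}+\frac{2N(N-1)\,q_i}{\sum_jq_j^2}$$
has the same value of $(v,v)$ as (2), so it also implies (1). It has poles away from collisions.

## 5. Truncated KP Hierarchy

Put $p_i=-\dot q_i/2$ and $Q=\operatorname{diag}(q_i)$. We now use the $N\times N$ Lax pair
$$L_{ii}=p_i,\qquad L_{ij}=-q_{ij}^{-1}\ \ (i\ne j),\qquad (Mf)_i=2\sum_{j\ne i}\frac{f_i-f_j}{q_{ij}^2},$$
for which $\dot L=[L,M]$ and $[Q,L]=1-ee^T$. The system (2) reads $Le=0$.

*The constraints of the truncated hierarchy.* We first record some consequences of the formulas of [3, 4]. The function
$$\tau=\det T,\qquad T=\sum_{n\ge1}nt_nL^{n-1}-Q,$$
is a KP $\tau$-function. Every $\tau$-function that is a monic polynomial in $x=t_1$, with simple zeros at $t_2=t_3=\dots=0$, has this form [3].

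Sato's shift $t_n\to t_n-1/(n\lambda^n)$ replaces $T$ by $T-(\lambda-L)^{-1}$. Since $T(\lambda-L)-1=(\lambda-L)T-ee^T$, the dressing operator has symbol
$$\chi=1-e^TT^{-1}(\lambda-L)^{-1}e .$$

The dressing operator is determined up to a factor $1+O(\partial_x^{-1})$ with constant coefficients, and $\chi\to1$ as $x\to\infty$. Hence it can be chosen $m$-truncated exactly when $P(\lambda)\chi$ is a polynomial in $\lambda$ for some monic $P$ of degree $m$. Taking residues at $x=q_i$ shows that this is equivalent to
$$P(L)\,e=0.\tag{13}$$
These constraints are conserved, since $\frac{d}{dt}P(L)e=-MP(L)e$.

They are also first class. The model is the Hamiltonian reduction [13, 4] of the space of canonical pairs $(\mathsf X,\mathsf Z)$ of matrices and $(\mathsf v,\mathsf w)$ of a column and a row. The quadruple $(Q,L,e,e^T)$ is a slice. The invariant functions $\mathsf w\,\mathsf X^jP(\mathsf Z)\mathsf v$, $0\le j<N$, restrict to generators of the ideal of (13).

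In each term of the bracket of two of them, one of the two functions is differentiated in $\mathsf X$ or $\mathsf w$. That function keeps its factor $P(\mathsf Z)\mathsf v$, so the bracket lies in the ideal.

*The converse.* Let $m\ge2$ and $y_{il}=(L^le)_i$. Consider the constraints
$$\Phi_i=y_{im}+\sum_{l=0}^{m-1}a_{il}(q)\,y_{il}=0,\qquad i=1,\dots,N.\tag{14}$$
The $a_{il}$ are arbitrary holomorphic functions on a polydisc of distinct positions. Call (14) *conserved* if each $\dot\Phi_i$ lies in the ideal generated by the $\Phi_j$, among polynomials in $p$ with holomorphic coefficients.

The leading terms $p_i^m$ are pairwise coprime, so the $\Phi_i$ form a Gröbner basis. Thus there are $m^N$ solutions $p$ over each $q$, counted with multiplicity. Also, no nonzero element of the ideal has all its exponents below $m$.

Suppose (14) is conserved. From $\frac{d}{dt}L^le=-ML^le$ we find
$$\tfrac12(\dot\Phi+M\Phi)_i=\sum_{l<m}\Big[-y_{il}\sum_jp_j\partial_ja_{il}+\sum_{j\ne i}\frac{a_{il}-a_{jl}}{q_{ij}^2}\,y_{jl}\Big].\tag{15}$$
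This has degree at most $m$ in $p$. Its only pure $m$-th power is $-h_ip_i^m$, where $h_i=\partial_ia_{i,m-1}$. Therefore (15) equals $-h_i\Phi_i$.

Now substitute
$$p_iy_{il}=y_{i,l+1}+\sum_{j\ne i}\frac{y_{jl}}{q_{ij}},\qquad p_j=y_{j1}+S_j,\qquad S_j=\sum_{n\ne j}q_{jn}^{-1},$$
using the second formula in the terms with $l=0$, $j\ne i$. The polynomials $1$, $y_{jl}$ $(l\ge1)$ and $p_jy_{il}$ $(j\ne i,\ l\ge1)$ have distinct leading monomials. Put $a_{im}=1$ and compare coefficients. For $j\ne i$ we get
$$\partial_ja_{il}=0\quad(l\ge1),\qquad\qquad \partial_ia_{il}=h_i\,a_{i,l+1}\quad(0\le l<m),\tag{16}$$
$$-\partial_i\,\frac{a_{il}-a_{jl}}{q_{ij}}=\delta_{l1}\,\partial_ja_{i0}\quad(1\le l<m),\tag{17}$$
and the constant terms give
$$\sum_{j\ne i}\Big[\frac{a_{i0}-a_{j0}}{q_{ij}^2}-\frac{\partial_ia_{i0}}{q_{ij}}-S_j\,\partial_ja_{i0}\Big]=-h_i\,a_{i0}.\tag{18}$$

By (16), $\partial_ia_{i0}=h_ia_{i1}$ depends on $q_i$ alone, so $\partial_i\partial_ja_{i0}=0$. Then (17) shows that $(a_{il}-a_{jl})/q_{ij}$ is affine in $q_i$ for every $l\ge1$. Hence $a_{il}=G_l(q_i)$, where $G_l$ is a polynomial of degree at most two, the same for all $i$. Moreover, $\partial_ja_{i0}=-G_1''/2$ is constant.

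Suppose that $G_{m-1}$ has degree $d\ge1$. By (16), $a_{i0}$ is a polynomial of degree $md\ge2$ in $q_i$, whereas $a_{j0}$ is affine in $q_i$. Then (18) is an identity of rational functions. As $q_i\to\infty$, its left side is $O(q_i^{md-2})$, while its right side has degree $md+d-1$. This is impossible.

So $h_i=0$, and all $a_{il}$ are constant. Finally, (18) gives $a_{i0}=a_{j0}$. We have proved:

**Theorem 3.** *Let $N,m\ge2$. The constraints (14) are conserved by the Calogero-Moser flow if and only if they have the form $P(L)e=0$, with $P$ a constant monic polynomial of degree $m$. They are then first class, and they describe exactly the zeros of the $\tau$-functions of the $m$-truncated KP hierarchy that are monic polynomials in $x$ with simple zeros.*

The passage from truncated KP hierarchies to the Calogero-Moser model can thus be reversed. For $m\ge2$ this is a local fact about constraints of the form (14). For $m=1$ it is global and needs no ansatz. Two cases are not settled here: the finitely many non-admissible ratios of couplings, and non-gradient fields with higher poles at collisions when $N\ge3$.

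## References

[1] H. Aratyn, E. Nissimov and S. Pacheva, *On integrable models and their interrelations*, solv-int/9510009.

[2] D.V. Choodnovsky and G.V. Choodnovsky, *Nuovo Cim.* **B40** (1977) 339.

[3] T. Shiota, *Calogero-Moser hierarchy and KP hierarchy*, hep-th/9402021.

[4] G. Wilson, *Invent. Math.* **133** (1998) 1.

[5] E. Mukhin, V. Tarasov and A. Varchenko, *Bethe algebra of Gaudin model, Calogero-Moser space and Cherednik algebra*, arXiv:0906.5185.

[6] G. Bellamy, *Rational Cherednik algebras and Schubert cells*, arXiv:1210.3870.

[7] M. Kulkarni and A.P. Polychronakos, *Emergence of Calogero family of models in external potentials: duality, solitons and hydrodynamics*, arXiv:1706.03809.

[8] M. Voit and J.H.C. Woerner, *The differential equations associated with Calogero-Moser-Sutherland particle models in the freezing regime*, arXiv:1910.07888.

[9] M. de Bondt, *Quasi-translations and singular Hessians*, *Colloq. Math.* **152** (2018) 175.

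[10] J.E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[11] A.J. Bordner, E. Corrigan and R. Sasaki, *Generalised Calogero-Moser models and universal Lax pair operators*, hep-th/9905011.

[12] O. Chalykh, *Quantum Lax pairs via Dunkl and Cherednik operators*, arXiv:1804.01766.

[13] D. Kazhdan, B. Kostant and S. Sternberg, *Comm. Pure Appl. Math.* **31** (1978) 481.
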